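\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Unbraided wiring diagrams]{Unbraided wiring diagrams for Stein fillings of tight lens spaces and Seifert fibred spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhupal and Ozbagci represented the Stein fillings of the canonical contact structure on a lens space by unbraided wiring diagrams. We extend their theorem to every tight contact structure on every lens space. We also extend it to the canonical contact structure on the boundary of a star-shaped plumbing of spheres with $n$ legs and central weight $-b$, whenever $b\geq n+2$ or $b=n+1\leq 8$. These bounds are sharp: for $b=n+1=9$ we exhibit a Milnor fibre which is not even homeomorphic to the total space of the Lefschetz fibration of an unbraided wiring diagram.
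\end{abstract}

\maketitle

\section{Introduction}

Building on the picture deformations of de Jong and van Straten \cite{djvs}, Plamenevskaya and Starkston \cite{ps} showed how to encode a planar Lefschetz fibration by a braided wiring diagram. By a theorem of Wendl \cite{w}, this applies to every Stein filling of a planar contact $3$-manifold. A diagram $\W$ is {\em unbraided} if all of its braids are trivial. We write $X(\W)$ for the total space of its Lefschetz fibration.

Bhupal and Ozbagci \cite{bo2} proved that braids are unnecessary for the canonical contact structure $\xi_{can}$ on a lens space. They drew an unbraided diagram for the Lefschetz fibration that they had constructed in \cite{bo1} on each of Lisca's fillings \cite{l}. Our goal is to remove the hypothesis on the contact structure and to go beyond lens spaces.

Let $G$ be a star-shaped plumbing graph of spheres with $n\geq 3$ legs, central weight $-b\leq -n-1$, and all other weights at most $-2$. Its boundary $Y_G$ is a Seifert fibred space, the link of a weighted homogeneous rational singularity.

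\begin{Thm}\label{main}
Let $(Y,\xi)$ be either
\begin{enumerate}[\rm(a)]
\item a lens space $L(p,q)$ with an arbitrary tight contact structure, or
\item $(Y_G,\xi_{can})$, where $b\geq n+2$ or $b=n+1\leq 8$.
\end{enumerate}
There is an explicit planar open book supporting $\xi$ with the following property. For every Stein filling $W$ of $(Y,\xi)$, an algorithm draws an unbraided wiring diagram $\W$ whose Lefschetz fibration induces this open book, and such that $X(\W)$ is orientation-preserving diffeomorphic to $W$.

In case {\rm(a)} the number of wires is the length of the Hirzebruch--Jung continued fraction of $p/(p-q)$. In case {\rm(b)} the open book is the standard open book of the plumbing.
\end{Thm}

The case treated in \cite{bo2} is (a) with $\xi=\xi_{can}$. As in the classification theorems that we use, fillings are compared up to diffeomorphism. Every filling of a virtually overtwisted lens space is diffeomorphic to a filling of $\xi_{can}$ \cite{er}. This does not reduce (a) to \cite{bo2}, because the diagrams drawn there always induce $\xi_{can}$ on the boundary.

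The numerical conditions in (b) cannot be relaxed, even if one allows arbitrary open books and forgets the contact structure.

\begin{Thm}\label{sharp}
Let $G$ have central weight $-9$ and eight legs, each consisting of two vertices of weight $-2$. Then $(Y_G,\xi_{can})$ has a Stein filling, in fact a Milnor fibre, which is not homeomorphic to $X(\W)$ for any unbraided wiring diagram $\W$.
\end{Thm}

Theorem~\ref{main} and its proof have the following consequences.

\begin{Cor}\label{real}
Each filling in Theorem~\ref{main} is diffeomorphic to the complement of the proper transforms of finitely many graphs of real polynomials in a bidisk blown up at real points. In particular it admits an orientation-preserving involution acting as $-1$ on $H_1$ and $H_2$.
\end{Cor}

\begin{Cor}\label{incidence}
In case {\rm(b)}, every positive factorization of the standard monodromy has the same incidence matrix as one coming from an unbraided diagram. This matrix determines the diffeomorphism type of the filling.
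\end{Cor}

We rely on the descriptions of fillings due to Lisca \cite{l}, Starkston \cite{s}, Etnyre and Roy \cite{er}, and Christian and Li \cite{cl}. For the manifolds $Y_G$, Choi and Park \cite{cp} determined which fillings come from rational blowdowns when $b\geq n+2$, and Jeon and Shin \cite{js} studied the incidence matrices when $b\geq n+3$. Planar Lefschetz fibrations on particular families of fillings appear in \cite{emv,s}. Those coming from real line arrangements are Hironaka's relations \cite{hi}; see also \cite{mo}.

\section{Wiring diagrams, reflections, and planar Lefschetz fibrations}

\begin{Def}
(Unbraided wiring diagram) A {\em diagram} $\W$ consists of the graphs of $k$ real functions on an interval, called wires, and finitely many marked points on them. The marked points have distinct interior abscissas and include all intersection points. Wires through a common point have distinct slopes. A marked point on a single wire is {\em free}. We read $\W$ from right to left, starting at its {\em initial} end and finishing at its {\em final} end, and we number the marked points $x_1,\dots,x_m$ in this order.
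\end{Def}

From now on all diagrams are unbraided.

\subsection{From diagrams to monodromies}
Let $D_k$ be the disk with $k$ holes centred on the vertical axis, and let $\rho$ be the reflection in this axis. The holes are labelled by the wires in their initial order. We write $\partial_0$ for the outer boundary, $\partial_w$ for the boundary of the hole $w$, and $T_\alpha$ for the right-handed twist along $\alpha$. A curve is {\em convex} if it is isotopic to a round circle enclosing consecutive holes.

Let $\delta_s$ be the convex curve around the positions occupied by the wires through $x_s$, and let $\Delta_s$ be the positive half-twist along it, regarded as a braid. By \cite[Section 5.2]{ps}, the vanishing cycles of $X(\W)$ are $V_s=\Delta_1\cdots\Delta_{s-1}(\delta_s)$. The curve $V_s$ encloses the holes of the wires through $x_s$. The {\em monodromy} and the {\em braid} of $\W$ are
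$$\phi=T_{V_m}\cdots T_{V_1},\qquad \beta=\Delta_1\cdots\Delta_m .$$

The next lemma lets us avoid computing individual vanishing cycles. Its underlying idea, that a real monodromy is a product of two reflections, is familiar from \cite{ac,sa}.

\begin{Lem}\label{reflect}
\begin{enumerate}[\rm(1)]
\item The monodromy $\phi$ determines $\beta$. Conversely, $\beta$ and the numbers of marked points on the wires determine $\phi$.
\item If $\alpha$ is a homotopically nontrivial simple closed curve with $\phi\rho(\alpha)=\alpha$, then one can append at the final end a marked point with vanishing cycle $\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\rho\Delta_s\rho=\Delta_s^{-1}$, the image of $\phi$ in the braid group is
$$\Delta_1\cdots\Delta_m\Delta_m\cdots\Delta_1=\beta\rho\beta^{-1}\rho .$$
A mapping class of $D_k$ is determined by its braid together with the $k$ integers obtained by capping off all holes but one. For $\phi$, these integers count the marked points on the wires. If $\beta$ and $\beta'$ give the same monodromy, then $g=\beta^{-1}\beta'$ satisfies $\rho g\rho=g$. Conjugation by $\rho$ inverts the Artin generators, so it exchanges the positive and negative elements of the Dehornoy order \cite{de}. Hence $g=1$, which proves (1).

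In (2), the curve $\beta^{-1}(\alpha)$ is $\rho$-invariant up to isotopy. Its geodesic representative for a symmetric hyperbolic metric is the union of an arc on one side of the axis and its mirror image, so it is convex. Let the wires in the corresponding positions meet at a new marked point.
\end{proof}

A {\em pseudoline diagram} is one in which any two wires meet exactly once. Its braid is the half-twist of all the strands. If the wire $w$ carries $n_w$ marked points, Lemma~\ref{reflect} gives Hironaka's relation
\begin{equation}\label{hir}
\phi=T_{\partial_0}\prod_w T_{\partial_w}^{\,n_w-1}.
\end{equation}

To {\em double} a wire is to add a second wire running next to it and crossing it at each of its marked points. The side on which the copy runs can be prescribed at any one place. Doubling glues a pair of pants into a hole. It leaves the vanishing cycles unchanged as curves in the old page, and it extends the monodromy by the identity. A {\em cabling} of a diagram is the result of repeated doubling.

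\subsection{The real structure}
We may take the wires to be graphs of real polynomials and complexify them over a thin neighbourhood of the interval. Let $Z$ be the blowup at the marked points of a bidisk containing these graphs, with exceptional classes $e_1,\dots,e_m$. Then $X(\W)$ is the complement in $Z$ of tubular neighbourhoods of the proper transforms \cite[Sections 3 and 5]{ps}.

The {\em incidence matrix} $A$ of a positive factorization has entry $A_{ij}=1$ if the $j$th vanishing cycle encloses the $i$th hole, and $0$ otherwise. It is considered up to permutation of the columns. By \cite[Section 6]{ps}, we have $H_1(X(\W))=\operatorname{coker}A$ and $H_2(X(\W))=\ker A\subset H_2(Z)$. The first Chern class of the Stein structure is the restriction of the class taking the value $1$ on each $e_j$.

\begin{Lem}\label{invol}
The manifold $X=X(\W)$ has an orientation-preserving involution $\iota$ which acts as a reflection on the initial and final fibres, reversing each of their boundary curves. It acts as $-1$ on $H_1(\partial X)$, and on $H_1(X;R)$ and $H_2(X;R)$ for every coefficient ring $R$.
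\end{Lem}

\begin{proof}
Complex conjugation lifts to $Z$ and preserves the proper transforms. It acts as $-1$ on the first homology of the initial fibre, which generates $H_1(\partial X)$ and $H_1(X;R)$. It also reverses every exceptional sphere. Finally, $H_2(X;R)$ injects into $H_2(Z;R)$, because $Z$ is obtained from $X$ by attaching $2$-handles.
\end{proof}

\section{Stein fillings of Seifert fibred spaces and lens spaces}

\subsection{The standard open book and the cap}
Consider a plumbing tree of spheres in which $-v\cdot v$ is at least the valence of $v$ for every vertex $v$. Take a sphere with $-v\cdot v$ holes for each $v$, and glue these surfaces according to the edges. The {\em standard open book} has this page, and its monodromy is the product of the twists along all gluing circles and all boundary circles. It supports $\xi_{can}$. The total space of this factorization is the plumbing, and the subsurface belonging to a subtree gives the corresponding sub-plumbing; see \cite{gm} and \cite[Section 4]{ps}.

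Let $Y$ be $Y_G$ or a lens space. Then $(Y,\xi_{can})$ has a concave cap which is a neighbourhood of a star-shaped configuration $K$ of symplectic spheres \cite{l,s}. The central sphere $\ell_0$ has square $+1$. The $a$th arm, for $1\leq a\leq d$, is a chain $C^a_1,\dots,C^a_{k_a}$ with $(C^a_i)^2=-c^a_i$, in which $C^a_1$ meets $\ell_0$. The weights are as follows.
\begin{itemize}
\item For $Y_G$ we have $d=b-1$. A leg with continued fraction $u/v$ gives an arm with $[c^a_1,\dots,c^a_{k_a}]=u/(u-v)$. The other $b-n-1$ arms are single $(-1)$-spheres.
\item For $L(p,q)$ we have $d=1$ and $[c^1_1+1,c^1_2,\dots,c^1_{k_1}]=p/(p-q)$.
\end{itemize}

Take a disk with one hole $w^a_i$ for each $C^a_i$. Suppose that, for each $a$, the holes $w^a_1,\dots,w^a_{k_a}$ are consecutive and occur in this order or its reverse. Write $\partial^a_i$ for the boundary of $w^a_i$, and $\gamma^a_i$ for the convex curve around $w^a_i,\dots,w^a_{k_a}$. By Riemenschneider's point rule, the standard monodromy is
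\begin{equation}\label{std}
\phi_K=T_{\partial_0}\prod_{a=1}^d\Bigl(T_{\gamma^a_1}\prod_{i=1}^{k_a}T_{\partial^a_i}\,T_{\gamma^a_i}^{\,c^a_i-2}\Bigr).
\end{equation}
Different orders of the holes of this kind give open books that are identified by label-preserving diffeomorphisms. We also use \eqref{std} to define $\phi_K$ when the $c^a_i$ are arbitrary integers.

\subsection{Homological data}
Fix a contactomorphism from $Y$ to the boundary of the cap. Given a Stein filling $W$, with its boundary identified with $Y$, let $M$ be the closed manifold obtained by attaching the cap. The following result is due to Lisca \cite{l} and Starkston \cite[Section 2]{s}, and is based on a theorem of McDuff \cite{mc}. It is summarized in \cite[Section 2.2]{cp}.

\begin{Thm}\label{cap}
\begin{enumerate}[\rm(1)]
\item The pair $(M,K)$ is obtained by blowups from a symplectic line arrangement $\ell_0\cup\Lambda\subset\CP^2$, where $\Lambda=\ell_1\cup\dots\cup\ell_d$ and $\ell_a$ becomes $C^a_1$. Each centre lies on the current configuration and off $\ell_0$. The configuration is then replaced by its proper transform, and the exceptional sphere is either {\em kept} as a new component or {\em discarded}.
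\item Let $H(W)$ be the list of the classes $[C^a_i]$ in the standard basis $h,e_1,\dots,e_m$ of $H_2(M)$, up to permutation of the $e_j$. Then $H(W)$ and the equisingular isotopy class of $\ell_0\cup\Lambda$ determine $(M,K)$ up to an orientation-preserving diffeomorphism respecting the labelled, oriented components of $K$.
\end{enumerate}
\end{Thm}

The {\em homological data} $H(W)$ record the combinatorics of $\Lambda$ and of the blowups. Indeed, the $j$th sphere is kept if $e_j$ has coefficient $+1$ in some component, and its centre lies on the components in which $e_j$ has coefficient $-1$. Each blowup lowers the square of some component. Hence the set $\mathcal H$ of homological data of all Stein fillings of $(Y,\xi_{can})$ is finite.

\begin{Lem}\label{lines}
Suppose that $Y$ is a lens space or is as in Theorem~\ref{main}{\rm(b)}. Then the equisingular isotopy class of $\ell_0\cup\Lambda$ is determined by $H(W)$, and $\Lambda$ has the combinatorial type of a pseudoline diagram.
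\end{Lem}

\begin{proof}
We claim that the lines of $\Lambda$ can be ordered so that each passes through at most two intersection points of the preceding ones.

If $b\geq n+2$, some line is blown up only twice, so every other line passes through one of two points on it. These are then the only possible points of multiplicity at least three, and any order works.

Otherwise $d\leq 7$. An arrangement of at most seven lines in which every line contains three points of multiplicity at least three is the Fano plane, which has no symplectic realization \cite{rs}. So we can repeatedly remove a line containing at most two such points, and the claim follows.

By \cite[Proposition 5.1]{gs}, adding a transverse line through at most two singular points of a configuration does not change the set of labelled equisingular isotopy classes. Adding the lines in the order above, and $\ell_0$ last, proves the first assertion.

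For the second assertion, add pseudolines in the same order. Levi's enlargement lemma provides a pseudoline through any two points not on a common pseudoline, and we perturb it off all other vertices. Finally, every pseudoline arrangement can be drawn as a wiring diagram. Both facts are in \cite{fg}.
\end{proof}

The next lemma uses the closed manifold through which N\'emethi and Popescu-Pampu \cite{npp} recover incidence matrices.

\begin{Lem}\label{lattice}
Let $X$ be the total space of a positive factorization of the standard monodromy. Then $H(X)$ determines the incidence matrix of the factorization.
\end{Lem}

\begin{proof}
Since $Y$ is a rational homology sphere, $H_2(X,Y)$ has a rational intersection form. Let $\mathcal L$ denote this group together with its form and its boundary map to $H_1(Y)$.

First, $H(X)$ determines $\mathcal L$. By excision and $H_1(K)=0$, we have $H_2(X,Y)=H_2(M)/H_2(K)$. The form is computed by orthogonal projection away from $H_2(K)\otimes\mathbb Q$. The boundary of a class is minus the boundary of its restriction to the cap, and this restriction is given by its pairings with the components of $K$.

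Second, attach $2$-handles to $X$ along the inner binding components with the page framing, and then attach a $4$-ball. The added piece $N$ depends only on the open book. The handles fill in the holes of the fibres, so $X\cup N=\#m\overline{\CP}{}^2$. Their cocores, closed up in the ball, give classes $\Gamma_i\in H_2(N)$ with $\Gamma_i\cdot e_j=A_{ij}$. Since $H_2(Y)=0$, the exact sequence of the pair $(X\cup N,Y)$ gives
$$H_2(X\cup N)=\ker\bigl(H_2(X,Y)\oplus H_2(N,Y)\to H_1(Y)\bigr),$$
with the sum of the two rational forms. Thus $\mathcal L$ determines this lattice together with the classes $\Gamma_i$. Its elements of square $-1$ are the $\pm e_j$. The signs are fixed because each column of $A$ is nonzero and nonnegative.
\end{proof}

\subsection{Arbitrary tight structures on lens spaces}
Let $p/q=[r_1,\dots,r_l]$. Every tight structure on $L(p,q)$ is the structure $\xi_\U$ obtained by Legendrian surgery on a chain $\U=(U_1,\dots,U_l)$ of unknots. Here consecutive linking numbers are $+1$, and $U_i$ has $s_i^+$ positive and $s_i^-$ negative stabilizations, with $s_i^++s_i^-=r_i-2$. Tight structures inducing the same $\mathrm{Spin}^c$ structure are isotopic \cite{gi,ho}.

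Let $X_\U$ be the Stein plumbing defined by $\U$. A subchain is {\em consistent} if all its stabilizations have the same sign. It then defines $\xi_{can}$, or its conjugate, on its lens space. We use the following form of the classification in \cite[Section 1.2]{er} and \cite{cl}.

\begin{Thm}\label{er}
Every Stein filling of $(L(p,q),\xi_\U)$ is diffeomorphic to a manifold obtained from $X_\U$ by replacing the plumbings of some disjoint, pairwise nonadjacent, consistent subchains with Stein fillings of their contact boundaries.
\end{Thm}

Equivalently, one takes the boundary connected sum of these fillings and attaches the $2$-handles of the remaining unknots.

\section{Unbraided wiring diagrams}

\subsection{The blowup algorithm}
Let $K$ be a star-shaped configuration, with arbitrary weights, obtained from $\ell_0\cup\Lambda$ as in Theorem~\ref{cap}(1).

\begin{Def}
(Model) A {\em model} for $K$ is a diagram with wires $w^a_i$, and one marked point $x_j$ for each $e_j$, with the following properties.
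\begin{enumerate}[\rm(M1)]
\item At the initial end, the wires of each {\em cable} $w^a_1,\dots,w^a_{k_a}$ are consecutive and occur in this order or its reverse.
\item The monodromy is $\phi_K$.
\item $[C^a_1]+\dots+[C^a_i]=h-\sum_{x_j\in w^a_i}e_j$ for all $a$ and $i$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{model}
If $\Lambda$ has the combinatorial type of a pseudoline diagram, then $K$ has a model.
\end{Prop}

Only the combinatorics of the blowups matters here. We may therefore assume that no centre lies on a discarded sphere, since such a centre is a smooth point of the configuration and can be moved along it. We use three moves, each of which preserves the property that the arms are disjoint chains.

\smallskip
{\bf Move I.} Blow up a point of $C^a_i$ that is on no other component, and discard the sphere.

{\bf Move II.} Blow up $C^a_i\cap C^a_{i+1}$, and keep the sphere.

{\bf Move III.} Take a discarded sphere that meets only last components of arms, and append it to one of these arms. Blow up its intersections with the other arms, and discard the new spheres.

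\begin{Lem}\label{order}
Suppose that all lines of $\Lambda$ pass through a point $o$, and that all centres lie over $o$. Then $K$ is obtained by blowing up $o$, discarding the sphere, and applying Moves I--III.
\end{Lem}

\begin{proof}
At every stage the components meet transversally, and a kept sphere passes through no triple point. Assign each component to the arm in which it ends up. A blowup can change the dual graph of an arm only by subdividing or deleting an edge, or by adding a leaf or an isolated vertex. The graph is thus always a forest. If it ever fails to be a chain starting at its line, it never becomes one again. So, for any admissible order of the blowups, we have:
\begin{itemize}
\item[$(*)$] A sphere created at a node of an arm joins that arm. Any other sphere joining an arm is created on the last component of that arm.
\end{itemize}

Call a point where different arms meet a {\em crossing}. Every crossing is eventually blown up, and other blowups create no crossings. We may therefore perform the blowups at $o$ and at crossings first.

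Suppose that the sphere $E$ over $o$ is kept, say in the arm $a_0$. It crosses each other line $\ell_a$ once. The sphere created at such a crossing is either discarded, or joins one of the two arms and leaves exactly one new crossing. Each $a\neq a_0$ thus gives a sequence of blowups at crossings of the arms $a$ and $a_0$, ending with a discarded sphere.

At most one of these sequences contributes to the arm $a_0$. Indeed, the first contribution of each sequence is created on $E$, and after one contribution $E$ is no longer last, so a second would violate $(*)$. Perform this sequence after the others. Then, whenever a sphere created at a crossing is kept, both components through the crossing are last in their arms. Keeping $E$, and keeping each of these spheres, is therefore an instance of Move III.

Whether or not $E$ is kept, the arms are now disjoint. By $(*)$, each remaining blowup is Move I, Move II, or Move I on a last component followed by Move III.
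\end{proof}

\begin{Lem}\label{moves}
If $K$ has a model, then so does the result of applying one move to $K$. The braid of the model changes only by doubling and by multiplication with braids supported inside one cable.
\end{Lem}

Cases I and II below are the twisting and interior blowup steps of \cite{bo2}, with a different verification. Case III is a form of the daisy relation \cite{emv}.

\begin{proof}
We omit the index of the arm being modified.

\smallskip
{\bf Case I.} The curve $\gamma_i$ is fixed by $\rho$ and by $\phi_K$. By Lemma~\ref{reflect}(2), we can append a marked point with vanishing cycle $\gamma_i$. This raises $c_i$ by one in \eqref{std}. The new point lies on the wires $w_j$ with $j\geq i$, as (M3) requires.

\smallskip
{\bf Case II.} Double $w_i$, placing the copy between $w_i$ and $w_{i+1}$ at the initial end. Renumber so that the copy is $w_{i+1}$. Let $\eta$ be the convex curve around $w_i$ and $w_{i+1}$, and let $Q$ be the four-holed sphere bounded by $\gamma_i,\partial_i,\partial_{i+1},\gamma_{i+2}$. The monodromy is now $\phi=T_\eta\psi$, where $\psi$ is a multitwist supported off the interior of $Q$.

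Put $\alpha=\Delta_\eta(\gamma_{i+1})\subset Q$, where $\Delta_\eta$ is the half-twist along $\eta$. Then
$$\phi\rho(\alpha)=\Delta_\eta^2\Delta_\eta^{-1}\rho(\gamma_{i+1})=\alpha,$$
so we can append a marked point with vanishing cycle $\alpha$. The lantern relation in $Q$ gives
$$T_\alpha T_\eta=T_{\gamma_{i+1}}^{-1}\,T_{\gamma_i}T_{\partial_i}T_{\partial_{i+1}}T_{\gamma_{i+2}}.$$
Hence the new monodromy is \eqref{std} with $(c_i,c_{i+1})$ replaced by $(c_i+1,1,c_{i+1}+1)$. The new point lies on $w_i$ and on the $w_j$ with $j\geq i+2$, which is (M3).

\smallskip
{\bf Case III.} Let $x$ be the marked point of the discarded sphere. By (M3), the wires through $x$ are the last wire $w$ of our cable and the last wires $u_1,\dots,u_s$ of $s\geq 0$ other cables. Double $w$, placing the copy $w'$ so that (M1) holds with $w'$ last. Let $\eta$ be the convex curve around $w$ and $w'$.

Near $x$, make the wires straight, with $w$ and $w'$ of nearly equal slopes. Translate $w'$ slightly off $x$, so that it crosses $u_1,\dots,u_s$ at separate points. Choose the direction so that it crosses $w$ at a point $x'$ which comes after $x$ and after these $s$ points. Mark all the new crossings. The braid is unchanged, because each pair of these wires still crosses once near $x$. By Lemma~\ref{reflect}(1), the monodromy is multiplied by $T_{\partial_w}T_{\partial_{w'}}^s\prod_tT_{\partial_{u_t}}$.

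The braid up to and including $x'$ is a doubled braid, so the vanishing cycle of $x'$ is $\eta$. Beyond $x'$, the wires $w$ and $w'$ remain doubles of each other, so all later vanishing cycles lie outside $\eta$. We can therefore remove the crossing $x'$ without changing any other vanishing cycle. The resulting monodromy is
$$\phi_K\,T_\eta^{-1}\,T_{\partial_w}T_{\partial_{w'}}^s\prod_{t=1}^sT_{\partial_{u_t}}.$$
This is \eqref{std} for the configuration with a new last sphere of square $-s-1$, and with the squares of the $s$ other last spheres lowered by one. The wire $w'$ passes through the marked points of $w$ other than $x$, and through the $s$ new points. This gives (M3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Let $\mathcal A$ be a pseudoline diagram for $\Lambda$, with one marked point for each point $o\in\CP^2$ that is blown up. The tail $C^a_2\cup\dots\cup C^a_{k_a}$ of an arm is connected, so it lies over a single such point.

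For each $o$, let $K_o$ be the configuration obtained from $\ell_0$ and the lines through $o$ by performing only the blowups over $o$. A pencil of wires with one marked point is a model for the first blowup, since its monodromy is $T_{\partial_0}$. Order its wires as in $\mathcal A$. Lemmas~\ref{order} and~\ref{moves} then give a model $\W_o$ for $K_o$. Its braid is a cabled half-twist multiplied by braids inside the cables.

Replace a small box around each marked point $o$ of $\mathcal A$ by $\W_o$. Continue the $a$th cable, out of the box of its tail, as a cabling of the rest of the wire $\ell_a$, including inside the other boxes. Outside its own box a cable is only ever reversed as a whole. Thus (M1) and (M3) hold.

To check (M2), let $N_a=c^a_1+1$ be the number of blowups on $\ell_a$, and rewrite \eqref{std} as
$$\phi_K=T_{\partial_0}\prod_aT_{\gamma^a_1}^{N_a-1}\psi_a,\qquad \psi_a=T_{\gamma^a_1}^{-1}T_{\partial^a_1}\prod_{i\geq2}T_{\partial^a_i}T_{\gamma^a_i}^{c^a_i-2}.$$
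Note that $\psi_a=1$ if the tail is empty. Let $N_{a,o}$ count the blowups on $\ell_a$ over $o$, and let $V_o$ be the vanishing cycle of $o$ in $\mathcal A$. By the description of the braids of the boxes, the twists coming from the box at $o$ multiply to
$$T_{V_o}\prod_{\ell_a\ni o}T_{\gamma^a_1}^{N_{a,o}-1}$$
times the $\psi_a$ of the tails lying over $o$. The factors $T_{\gamma^a_1}$ and $\psi_a$ commute with every $T_{V_o}$. Now apply \eqref{hir} to $\mathcal A$. If $\ell_a$ carries $n_a$ marked points in $\mathcal A$, the exponent of $T_{\gamma_1^a}$ outside $\psi_a$ is $n_a-1+\sum_{o\in\ell_a}(N_{a,o}-1)=N_a-1$, as required.
\end{proof}

\subsection{An example}
Let $G$ have central weight $-4$ and three legs, each a single $(-3)$-vertex. Take a triangle of lines $a,b,c$. Apply Move III at $a\cap b$, $b\cap c$ and $c\cap a$, in favour of $a$, $b$ and $c$ respectively. We get the initial order $a_1,a_2,b_1,b_2,c_1,c_2$ and the following marked points, each listed by its wires:
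$$a_2b_1b_2,\quad a_1b_1b_2,\quad a_1a_2c_1,\quad a_1a_2c_2,\quad b_2c_1c_2,\quad b_1c_1c_2 .$$
The total space is a rational homology ball; compare \cite{emv}.

\subsection{The stabilization algorithm}
We now draw a diagram $\W_\U$ for an arbitrary Legendrian chain $\U$. Its open book is a variant of Sch\"onenberger's \cite{sch}, in which each new hole is split off whichever boundary component is adjacent at the time.

List the stabilizations of $U_1$, then those of $U_2$, and so on. A {\em run} is a maximal string of consecutive stabilizations of equal sign in this list. We maintain a nonempty {\em block} $B$ of wires that are consecutive at the final end. Start with one wire, which forms $B$, and a free point $z_0$ on it. Then go through the list using the following steps.

\begin{itemize}
\item[$(+)$] For a positive stabilization, double the wire just above $B$, so that the copy is adjacent to $B$ at the final end. If there is no such wire, add an unmarked wire above the whole diagram instead. Append a free point on the new wire, and add this wire to $B$.
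\item[$(-)$] For a negative stabilization, double the top or bottom wire $u$ of $B$, so that the copy is on the outer side of $u$ at the final end. Append a free point on the copy, and leave the copy out of $B$. Use the same wire $u$ throughout a run.
\item[$(\bullet)$] When the stabilizations of $U_i$ are exhausted, append a marked point $z_i$ at which exactly the wires of $B$ meet.
\end{itemize}

Step $(\bullet)$ reverses $B$, so $u$ remains at the top or bottom of $B$ throughout a negative run. The number of wires is $1+\sum(r_i-2)$, which is the length of the continued fraction of $p/(p-q)$. If all signs are positive, $\W_\U$ gives the factorization defining the standard open book.

\begin{Lem}\label{subchain}
Let $U_i,\dots,U_j$ be a consistent subchain. Apart from unmarked wires, the part of $\W_\U$ from $z_{i-1}$ to $z_j$ inclusive is a cabling of a diagram $\V$. The vanishing cycles of $\V$ are the curves of the standard open book of the subchain, placed as in \eqref{std} with $d=1$.
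\end{Lem}

\begin{proof}
Later steps affect this part only by doubling and by adding unmarked wires, so we may stop at $z_j$. Let $v_1,\dots,v_N$ be the wires created in this part.

If the signs are positive, let $B^0$ be the block at $z_{i-1}$. The new wires are successively inserted between the block and its upper neighbour, which, if it exists, has no marked point in this part. Their order just before $z_{i-1}$ is therefore $v_N,\dots,v_1,B^0$.

If the signs are negative, let $B^0$ be the block at $z_j$. The new wires are successively split off the outer side of one wire $u$. Their order just before $z_{i-1}$ is therefore $v_1,\dots,v_N,B^0$ or its reverse.

In both cases the wires of $B^0$ pass through the same marked points in this part, and we collapse them to one wire to obtain $\V$. The sets of wires through $z_{i-1},\dots,z_j$ are nested, and the sets at $z_{t-1}$ and $z_t$ differ by $r_t-2$ wires. A half-twist takes a convex curve nested with its support to a convex curve. So the vanishing cycles are the convex curves around these sets, together with the boundary of each $v_t$.
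\end{proof}

\begin{Prop}\label{glue}
Let $\V_1,\dots,\V_s$ be the diagrams of disjoint, pairwise nonadjacent, consistent subchains of $\U$. Let $\V'_t$ be any diagram with the same monodromy as $\V_t$. Form $\W$ from $\W_\U$ by replacing the cabling of each $\V_t$ with the same cabling of $\V'_t$. Then:
\begin{enumerate}[\rm(1)]
\item $\W$ has the same monodromy as $\W_\U$.
\item $X(\W)$ is diffeomorphic to $X_\U$ with each sub-plumbing $X(\V_t)$ replaced by $X(\V'_t)$, the boundaries being identified by their common open book.
\item The open book of $\W_\U$ supports $\xi_\U$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The parts being replaced are disjoint because the subchains are nonadjacent. The cablings of $\V_t$ and $\V'_t$ have the same monodromy, hence the same braid by Lemma~\ref{reflect}(1). So all other vanishing cycles are unchanged.

(2) Divide the construction of $\W$ into consecutive {\em pieces}, each of which is a single step or one of the $\V'_t$. Between two pieces, the convex curve around $B$ at the final end defines a curve in the page. Consider one piece, and let $\kappa$ and $\kappa'$ be these curves before and after it. Together with the new holes they bound a subsurface $Q$ containing the vanishing cycles of the piece. If there are no new holes, $Q$ is an annulus. Let $X_Q$ be the Lefschetz fibration with fibre $Q$ and these vanishing cycles. It is the total space of $\V'_t$, or of a diagram with one free point and at most two wires.

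Let $P$ and $X$ be the page and the total space before the piece. In the final fibre of $X$, a segment of the axis joins $\kappa$ to the boundary component from which the new holes are split. The new page is obtained from $P$ by attaching one $1$-handle for each new hole at the end of this segment. Thus the new page is $P\cup Q$, and $P\cap Q$ is a neighbourhood of the union of $\kappa$ and the segment. In particular, $P\cap Q$ is an annulus with core $\kappa$.

Place the old critical values in a square $D$, and the new ones in an adjacent square $D'$. The new total space is
$$X\ \cup\ X_Q\ \cup\ (\overline{Q\setminus P}\times D)\ \cup\ (\overline{P\setminus Q}\times D').$$
The last two sets are collars attached to the boundary of $X\cup X_Q$, and can be removed. The first two meet in the solid torus $(P\cap Q)\times(D\cap D')$.

By induction, $X(\W)$ is the union of the manifolds $X_Q$. A neighbourhood of $\kappa'$ in the boundary of each is glued to a neighbourhood of $\kappa$ in the boundary of the next, respecting the page framings. Up to isotopy there are two such gluings, which differ by reversing the knot. The signs of the stabilizations affect only this choice. By Lemma~\ref{invol}, each $X_Q$ has an orientation-preserving involution reversing both $\kappa$ and $\kappa'$. Applying it to suitable pieces shows that all choices give the same manifold, by a diffeomorphism preserving the pieces.

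We may therefore glue as if all signs were positive. The surfaces $Q$ are then the successive subsurfaces of the standard page of $\U$. The factorization is the standard one, with the twists of each $\V_t$ replaced by those of $\V'_t$. This proves (2).

(3) Taking $s=0$ in (2) gives a diffeomorphism $X(\W_\U)\cong X_\U$. Let $e(x)$ denote the exceptional class of a marked point $x$, and put
$$S_i=e(z_i)-e(z_{i-1})-\sum\nolimits^{+}e(x)+\sum\nolimits^{-}e(x).$$
The sums run over the free points created by the positive and the negative stabilizations of $U_i$. The class $S_i$ lies in $\ker A$. Each new hole is homologically independent of all earlier curves, so $S_i$ generates the classes supported on the marked points from $z_{i-1}$ to $z_i$.

The $i$th sphere of $X_\U$ is carried by the corresponding pieces, and $S_i^2=-r_i$. Hence this sphere represents $\pm S_i$. The sign does not depend on $i$, since $S_i\cdot S_{i+1}=1$. Finally,
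$$\langle c_1,S_i\rangle=s_i^--s_i^+=-\operatorname{rot}(U_i).$$
After composing with $\iota$ if necessary, our diffeomorphism matches the first Chern classes of the two Stein structures. As $X_\U$ is simply connected, it matches their $\mathrm{Spin}^c$ structures. The two tight structures on the boundary are therefore isotopic.
\end{proof}

\subsection{An example}
For $11/3=[4,3]$, stabilize $U_1$ twice positively and $U_2$ once negatively. This gives a virtually overtwisted structure on $L(11,3)$. Number the wires in the order of their creation. Then $\W_\U$ has initial order $3,2,4,1$ and marked points
$$14,\quad 2,\quad 3,\quad 1234,\quad 4,\quad 123 .$$
The first four points form the cabled diagram of the subchain $U_1$. By \eqref{hir}, a triangle of lines has the same monodromy. Substituting it gives
$$23,\quad 134,\quad 124,\quad 4,\quad 123,$$
a diagram for a filling of the same contact structure with $b_2=1$.

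\section{From Stein fillings to unbraided wiring diagrams}

\subsection{Proof of the main result}

\begin{Prop}\label{count}
Let $Y$ be a lens space or be as in Theorem~\ref{main}{\rm(b)}. Let $W$ be a Stein filling of $(Y,\xi_{can})$, with its boundary identified with the standard open book. Then there is a diagram $\W$ with monodromy $\phi_K$, and an orientation-preserving diffeomorphism $X(\W)\to W$ inducing the identity on $H_1(Y)$.
\end{Prop}

\begin{proof}
By Theorem~\ref{cap}(1), Lemma~\ref{lines} and Proposition~\ref{model}, each $H\in\mathcal H$ has a model $\W_H$. By (M2), $X(\W_H)$ is a Stein filling of $(Y,\xi_{can})$. We thus get a map
$$\sigma\colon\mathcal H\to\mathcal H,\qquad \sigma(H)=H(X(\W_H)).$$
By Lemma~\ref{lattice}, $\sigma(H)$ determines the incidence matrix of $\W_H$. By (M3), this matrix determines $H$. Hence $\sigma$ is injective, and since $\mathcal H$ is finite it is bijective.

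Choose $H$ with $\sigma(H)=H(W)$. By Theorem~\ref{cap}(2) and Lemma~\ref{lines}, the pairs $(M,K)$ belonging to $X(\W_H)$ and to $W$ are diffeomorphic. By uniqueness of regular neighbourhoods, we obtain a diffeomorphism $X(\W_H)\to W$. It preserves the meridians of the components of $K$, and these generate $H_1(Y)$.
\end{proof}

The element $H$ is explicit. By \cite{w}, $W$ is deformation equivalent to the total space of a positive factorization of $\phi_K$. By Lemma~\ref{lattice}, this factorization has the same incidence matrix as $\W_H$. By (M3), one reads off $H$ from the first row and the successive row differences of each cable.

\begin{proof}[Proof of Theorem~\ref{main}]
Case (b) is contained in Proposition~\ref{count}.

For (a), write $\xi=\xi_\U$ and take the open book of $\W_\U$. By Theorem~\ref{er}, $W$ is obtained from $X_\U$ by replacing sub-plumbings $X(\V_t)$ of consistent subchains with Stein fillings $W_t$. Conjugating the Stein structure if necessary, we may assume that $W_t$ fills the contact structure supported by the open book of $\V_t$.

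Proposition~\ref{count} gives a diagram $\V'_t$ with a single cable. By Lemma~\ref{subchain} and (M1), after turning it upside down if necessary, it has exactly the same monodromy as $\V_t$. The proposition also gives a diffeomorphism $X(\V'_t)\to W_t$ acting trivially on the first homology of the boundary. An orientation-preserving diffeomorphism of a lens space with this property is isotopic to the identity \cite{bon}. So $X(\V'_t)$ is diffeomorphic to $W_t$ relative to the boundary. Proposition~\ref{glue} now provides the required diagram.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{real}]
Combine Theorem~\ref{main} with Lemma~\ref{invol} and the description of $X(\W)$ preceding it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{incidence}]
We saw that the total space of a factorization with incidence matrix $A$ is diffeomorphic to some $X(\W_H)$, where $\W_H$ has incidence matrix $A$. By (M3), there is only one such $H$.
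\end{proof}

\subsection{A filling that needs braids}
We use the MacLane arrangement, which has no real realization. This fact alone does not exclude diagrams with other open books, so we obstruct the involution of Lemma~\ref{invol}. Nilpotent quotients were used in a similar spirit by Rybnikov \cite{ry} to distinguish this arrangement from its conjugate.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\omega=e^{2\pi i/3}$. Label the nine lines $x=\omega^jy$, $y=\omega^jz$ and $z=\omega^jx$ by the points $(0,j)$, $(1,j)$ and $(2,j)$ of $\F_3^2$. They meet in twelve triple points, and three distinct lines are concurrent exactly when their labels add up to zero. Let $M$ be the blowup of $\CP^2$ at these twelve points.

Deleting the line $(0,0)$ leaves the MacLane arrangement. Its eight lines become disjoint $(-3)$-spheres $C^a\subset M$. Together with a generic line $\ell_0$, they form the configuration $K$ for $G$. Let $W$ be the complement of a neighbourhood of $K$, and put $Y=\partial W=Y_G$. Shrinking the affine arrangement to a pencil is a picture deformation, so $W$ is a Milnor fibre and a Stein filling of $(Y,\xi_{can})$ \cite{djvs,ps}.

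Put $\pi=\pi_1(W)$. Let $f$ be the meridian of $\ell_0$, and let $\mu_a$ be the meridian of $C^a$. The element $f$ is the regular Seifert fibre and generates the centre of $\pi_1(Y)$. Since $\pi_1(Y)\to\pi$ is onto, $f$ is central in $\pi$. The group $H_1(W)$ is generated by the $\mu_a$, with one relation $\sum\mu_a=0$ for each of the twelve points. So $\mu_a\mapsto a$ defines a surjection $H_1(W)\to\F_3^2$. The four double points pair off the eight lines, and hence $f=-\sum_a\mu_a=0$ in $H_1(W)$.

We claim that $\pi/\langle f\rangle\cong(\Z/3)^2$. This quotient is $\pi_1(W^+)$, where $W^+=M\setminus\bigcup C^a$, and it suffices to show that its order is at most $9$.

The pencil spanned by $x^3-y^3$ and $y^3-z^3$ is an elliptic fibration on $M$ with three singular fibres. Each consists of three of the nine lines, with multiplicity one, and an exceptional sphere with multiplicity three. Each has monodromy of order three. The complement of these fibres is Zariski open in $W^+$, so its fundamental group surjects onto $\pi_1(W^+)$. Let $J$ be the image of the fundamental group of a smooth fibre. It is a normal subgroup.

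The meridian of the line $(0,0)$ is trivial in $W^+$, and acts on $J$ by the monodromy. Thus $J$ is a quotient of the coinvariants of an automorphism of $\Z^2$ of order three, and $|J|\leq3$. The group $\pi_1(W^+)/J$ is generated by loops around two of the singular values. The first can be taken to be the image of the same trivial meridian. The cube of the second is the image of the meridian of an exceptional sphere, which is also trivial in $W^+$. So this group has order at most $3$, and the claim follows.

Suppose now that $W$ is homeomorphic to some $X(\W)$, and transport $\iota$ to $W$.

\smallskip
{\bf Case I ($f=1$ in $\pi$).} Then $\pi=(\Z/3)^2$. Since $H^2(\pi;\F_3)$ injects into $H^2(W;\F_3)$, there are $u,v\in H^1(W;\F_3)$ with $u\cup v\neq0$. The involution acts as $-1$ on $H^1(W;\F_3)$, so it fixes $u\cup v$. It also acts as $-1$ on $H^2(W;\F_3)$, a contradiction.

\smallskip
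{\bf Case II ($f\neq1$ in $\pi$).} Since $f$ vanishes in $H_1(W)$, we have $[\pi,\pi]=\langle f\rangle$. This subgroup is central, with quotient $(\Z/3)^2$. It is therefore generated by a single commutator $[g_1,g_2]$, of order three. As $\iota$ acts as $-1$ on $H_1(W)$, it sends this commutator to $[g_1^{-1},g_2^{-1}]=[g_1,g_2]$. Hence $\iota(f)=f$ in $\pi$.

On the other hand, $\iota$ preserves the centre of $\pi_1(Y)$, so $\iota(f)=f^{\pm1}$ there. The relations in $H_1(Y)$ are $f=3\mu_a$ and $f+\sum_a\mu_a=0$. Thus $\mu_a\mapsto1$, $f\mapsto3$ defines a homomorphism to $\Z/11$, and so $f\neq-f$ in $H_1(Y)$. Since $\iota$ acts as $-1$ on $H_1(Y)$, we must have $\iota(f)=f^{-1}$. Then $f^2=1$ in $\pi$, although $f$ has order three. This contradiction completes the proof.
\end{proof}

\end{document}
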